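\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\CN{{\cal N}}
\def\CI{{\cal I}}
\def\CW{{\cal W}}
\def\Tr{{\rm Tr}\,}
\def\PE{{\rm PE}}
\def\G{\Gamma}
\def\e{\epsilon}

\title{$\CN=1$ Deformations and RG Flows to the Rank-$N$\\ Argyres-Douglas Theories $H_0$, $H_1$ and $H_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $N$, we construct $\CN=1$ gauge theories that flow to the rank-$N$ Argyres-Douglas theories $H_0$, $H_1$ and $H_2$, which live on $N$ D3-branes probing a seven-brane of type II, III or IV. Each has gauge group $Sp(N)$, one adjoint, two antisymmetric tensors and two or four fundamentals. They are nilpotent deformations of the rank-$N$ $D_4$ theory in which an antisymmetric tensor replaces the usual gauge singlet. Along the flow, a Coulomb branch coordinate and a Higgs branch coordinate exchange roles. The anomalies reproduce all the central charges of the $\CN=2$ theories. We obtain an integral formula for the superconformal index with one relation among the fugacities, and for the Schur index with no restriction. At large $N$ the integral agrees with supergravity to all orders. At finite $N$ it reproduces the Higgsing to instanton backgrounds and the contribution of a wrapped D3-brane.
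\end{abstract}

\section{Introduction}

Many of the simplest four-dimensional superconformal field theories (SCFTs) have no weakly coupled description, which makes their spectra hard to determine. For protected quantities it is enough to know a gauge theory that flows to the fixed point with $\CN=1$ supersymmetry manifest.

Maruyoshi and Song found such flows for Argyres-Douglas (AD) theories \cite{AD} by coupling a gauge singlet $M$ to the moment map of an $\CN=2$ SCFT and giving it a nilpotent vev \cite{MS}. Agarwal, Maruyoshi and Song extended this to non-principal orbits and obtained Lagrangians for the $(A_1,D_N)$ theories \cite{AMS}. In particular, they showed that the $D_4$ theory, which is $SU(2)$ SQCD with four flavors, flows to each of the rank-one theories $H_0$, $H_1$ and $H_2$.

Quiver generalizations followed in \cite{ASS}. Giacomelli derived necessary conditions for the enhancement \cite{Giac}, and these exclude Lagrangian flows of this type to a long list of AD theories \cite{CM}. More recently, Cho and Song found dual $SU(2)$ quivers for $(A_1,A_N)$ and $(A_1,D_N)$ \cite{ChoSong}. Lee, Razamat, Song and Waddleton constructed the $D_p(SU(3))$ theories by gauging emergent symmetries \cite{LRSW}.

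In this paper we treat a different family: the theories on $N$ D3-branes probing an $H_n$ seven-brane. They have flavor symmetry $SU(2)_L\times G$, where $G$ is trivial, $SU(2)$ or $SU(3)$. The Higgs branch is the moduli space of $N$ $G$-instantons. The Coulomb branch operators have dimensions $\Delta,2\Delta,\dots,N\Delta$, with $\Delta=\frac65,\frac43,\frac32$. These theories have type IIB duals \cite{AFM}, which give their central charges \cite{AT} and an approximation to their indices \cite{IM}. At rank two their chiral algebras are known \cite{BMPR}. To our knowledge, no Lagrangian has been found for any of them when $N\geq2$.

\paragraph{Summary of results}
Consider $Sp(N)$ gauge theory with an adjoint $\phi$, two antisymmetric tensors $A$ and $B$, and the superpotential
\begin{equation}\label{W}
W=\Tr\phi[A,B]+W_\rho ,
\end{equation}
where the fundamental fields and $W_\rho$ are listed in table \ref{tab}. We argue that it flows to the rank-$N$ $H_n$ theory for every $N$. Throughout, this name includes the free hypermultiplet for the center of mass of the branes. At $N=1$ we recover the flows of \cite{MS,AMS}.

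\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\rho$ & fundamentals & $W_\rho$ & manifest flavor & $j$ & IR theory\\
\hline\hline
$[7,1]$ & $Q,P$ & $QA\phi Q+P\phi P$ & none & 5 & rank-$N$ $H_0$\\
$[5,1^3]$ & $Q,P_1,P_2,P_3$ & $QA\phi Q+\sum_iP_i\phi P_i$ & $SO(3)$ & 3 & rank-$N$ $H_1$\\
$[4,4]$ & $Q,\widetilde Q$ & $\widetilde QAQ$ & $SU(2)$ & 3 & rank-$N$ $H_1$\\
$[3^2,1^2]$ & $Q,\widetilde Q,P,\widetilde P$ & $\widetilde QAQ+\widetilde P\phi P$ & $SU(2)\times U(1)$ & 2 & rank-$N$ $H_2$\\
\hline
\end{tabular}
\caption{The gauge theories and their fixed points. In each case $\Delta=(j+1)/j$.}
\label{tab}
\end{table}

The identification follows from the Seiberg-Witten curves, and we test it in five ways.
\begin{enumerate}
\item The anomalies give the known $a$, $c$, $k_L$ and $k_G$ for all $N$. For $H_2$, ordinary $a$-maximization is sufficient.
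\item The large $N$ index equals the Kaluza-Klein index of the dual, as a rational function of the fugacities inside the plethystic exponential.
\item For $N\geq4$ we show that the index contains the term due to a second supercurrent.
\item For $H_1$ and $H_2$, Higgsing at finite $N$ produces the tangent space of the instanton moduli space and the theory of lower rank.
\item The contribution of a wrapped D3-brane agrees with the holographic formula for $H_n$.
\end{enumerate}
As in earlier work on these flows, the identification of the fixed point is a physical argument and not a mathematical proof. The identities used in the tests are exact.

There is one limitation. For $N\geq2$, one $U(1)$ symmetry of the interacting fixed point is accidental. The gauge theory therefore computes the index with the $SU(2)_L$ fugacity tied to $p,q,t$. We do not obtain the index away from this locus. The Schur index is nevertheless determined completely.

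\paragraph{Seven-branes and SUSY enhancement}
The gauge theories describe D3-branes on an elliptic fibration that can be read in two ways. It is a deformed $D_4$ seven-brane at $\phi^2=0$, and it is also a deformed $H_n$ seven-brane at $A=0$. The first deformation is relevant and the second is not. Thus $\phi^2$ turns from a Coulomb into a Higgs branch coordinate, and $A$ does the opposite. This lies outside the criterion of \cite{Giac}, which assumes that the IR Coulomb branch operators are singlets or UV Coulomb branch operators.

The idea of reading one fibration in two ways is due to Heckman, Tachikawa, Vafa and Wecht \cite{HTVW}. They studied D3-branes probing position-dependent masses, as well as constant nilpotent masses in the rank-$N$ $D_4$ theory. The rank-one flows were interpreted geometrically in \cite{CGS}. What is new here is the enhancement at higher rank, together with the resulting Lagrangians and indices.

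\paragraph{Organization}
In section \ref{sec:def} we define the deformations and compute their anomalies and curves. In section \ref{sec:flow} we determine the central charges. In section \ref{sec:index} we write down the index and test it. The appendix contains the large $N$ integral and the supergravity sum.

\section{$\CN=1$ deformations of the rank-$N$ $D_4$ theory}\label{sec:def}

The rank-$N$ $D_4$ theory is an $\CN=2$ $Sp(N)$ gauge theory, where $Sp(1)=SU(2)$ \cite{DLS}. It has an antisymmetric hypermultiplet $(A,B)$ and eight fundamental chirals $Q^i$, with
\begin{equation}
W=\Tr\phi[A,B]+\sum_{i=1}^8Q^i\phi Q^i .
\end{equation}
We regard $\phi,A,B$ as $2N\times2N$ matrices, keep the traces of $A$ and $B$, and contract indices with the symplectic form.

Choose an embedding $\rho:\mathfrak{su}(2)\to\mathfrak{so}(8)$ from table \ref{tab}. In each case the largest spin $j$ in the adjoint representation occurs once. Let $e_-\in\mathfrak{so}(8)$ be its lowest weight vector. We add
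\begin{equation}
\delta W=\sum_{i,k}Q^i\big(\rho(\sigma^+)_{ik}+(e_-)_{ik}\,A\big)Q^k .
\end{equation}
For $N=1$, $A$ is the singlet $M_{j,-j}$ of \cite{AMS}, the only one that stays coupled there.

Each part $m$ of the partition leaves one massless fundamental. Integrating out the others gives $W_\rho$, with $A$ replaced by $A+{\rm const}\cdot\phi^{j+1}$. For odd $j$, the matrix $\phi^{j+1}$ is in the antisymmetric representation. We absorb it into $A$, which does not change $\Tr\phi[A,B]$. For $j=2$ we drop the extra term $\widetilde Q\phi^3Q$. This restores an $SU(2)$ symmetry and affects neither the anomalies below nor the index.

From now on \eqref{W} defines the theories. With $n_f=2$ or $4$ fundamentals, the one-loop coefficient is $4-n_f/2>0$, and there is no Witten anomaly.

\paragraph{Anomalies}
The superpotential and anomaly cancellation leave a one-parameter family of $R$-symmetries,
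\begin{equation}\label{R}
R_\phi=\e,\qquad R_A=(j+1)\e,\qquad R_B=2-(j+2)\e,\qquad R_f=1-\tfrac12m_f\e ,
\end{equation}
where $m_f$ is the part associated with the fundamental $f$. Indeed the gauge anomaly is $(N+1)\e-(N-1)\e-\frac14\e\sum_fm_f=0$.

Since $R_\phi+R_A+R_B=2$, we have $1+\sum_{\phi,A,B}(R-1)^3=3R_\phi R_AR_B$. Hence
\begin{equation}
\Tr R^3=3N(2N-1)R_\phi R_AR_B+2N\big[1+(\e-1)^3\big]-\tfrac14N\e^3\sum_fm_f^3 .
\end{equation}
The last sum is $344,128,128,56$ in the four cases, which equals $4(3j^2+3j-4)$. We obtain
\begin{equation}\label{anom}
\begin{split}
\Tr R&=-6N\e,\\
\Tr R^3&=6N^2(j+1)\e^2\big[2-(j+2)\e\big]+6N\e\big[1-(j+2)\e(1-\e)\big].
\end{split}
\end{equation}

\paragraph{Seiberg-Witten curves}
A generic vev of $B$ breaks $Sp(N)$ to $SU(2)^N$. The modes connecting different factors form massive $\CN=4$ multiplets and do not shift the dynamical scales. Each factor is thus a copy of the $N=1$ theory, with its own coordinates $A$, $B$ and $U\propto\Tr\phi^2$.

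The curves of $SU(2)$ with one and two flavors, with masses $\mu$ and Yukawa couplings $h$, are \cite{SW}
\begin{equation}
\begin{split}
Y^2&=X^2(X-U)+2\mu X-h^2,\\
Y^2&=(X^2-h_1^2h_2^2)(X-U)+2\mu_1\mu_2X-h_2^2\mu_1^2-h_1^2\mu_2^2 ,
\end{split}
\end{equation}
in suitable units. The dependence on $h$ follows by rescaling the quarks, and $h^2$ is proportional to the determinant of the Yukawa matrix of a pair of doublets. Reading off $\mu$ and $h$ from table \ref{tab} and rescaling $A$, we find
\begin{equation}\label{curves}
\begin{aligned}
&[7,1]: && Y^2=X^3-A-UX^2,\\
&[5,1^3]: && Y^2=X^3-AX-U(X^2-A),\\
&[4,4]: && Y^2=X^3-AX-UX^2,\\
&[3^2,1^2]: && Y^2=X^3-A^2-UX^2 .
\end{aligned}
\end{equation}

\paragraph{The IR SCFT}
Without the terms containing $U$, these are the type II, III and IV seven-branes at $A=0$, extended along $(U,B)$. In the corresponding $\CN=2$ theory the dimensions are
\begin{equation}
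[A]=\Delta,\qquad [U]=[B]=1,\qquad [X]=2\Delta-2=2/j .
\end{equation}
The terms containing $U$ therefore exceed $X^3$ in dimension by $1-2/j$. They are irrelevant for $j=3,5$. For $j=2$, a shift of $X$ shows that they describe the $SU(3)$ mass $U\cdot{\rm diag}(1,1,-2)$. A position-dependent mass without a constant part is marginally irrelevant \cite{GKSTW,HTVW}. In all cases the flow should end at the rank-$N$ $H_n$ theory.

This also fixes the map of symmetries. Let $p,q,t$ be the $\CN=2$ fugacities and $y$ the $SU(2)_L$ fugacity. We define
\begin{equation}
\tau=pq/t,\qquad u=t^{1/2}y,\qquad v=t^{1/2}/y,\qquad w=\tau^\Delta ,
\end{equation}
so that $U,B,A$ have fugacities $u,v,w$. The full curves \eqref{curves} are homogeneous only if $U$ and $X$ carry the same charge. Writing $s$ for the fugacity of $\phi$, this gives
\begin{equation}\label{dict}
\tau=s^j,\qquad u=s^2,\qquad w=s^{j+1},\qquad swv=pq ,
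\end{equation}
in agreement with \eqref{R}. A curve is blind to nilpotent masses, so it does not determine an $\CN=1$ theory. The tests that follow probe the missing information.

\section{RG flows to the rank-$N$ $H_n$ theories}\label{sec:flow}

The central charges found in \cite{AT}, with the free hypermultiplet added back, are
\begin{equation}\label{AT}
a=\frac{N^2\Delta}{4}+\frac{N}{2j},\qquad c=\frac{N^2\Delta}{4}+\frac{3N}{4j},\qquad k_L=N^2\Delta-\frac Nj,\qquad k_G=2N\Delta ,
\end{equation}
where we used $\Delta-1=1/j$. We now derive them from the gauge theories.

\subsection{$\rho=[3^2,1^2]$, $G=SU(3)$}

For $j=2$, the trial function $a=\frac3{32}(3\Tr R^3-\Tr R)$ obeys
\begin{equation}
\frac{da}{d\e}=\frac{9N}{4}(1-3\e)\big[1+(9N-3)\e\big].
\end{equation}
Its local maximum \cite{IW} is at $\e=\frac13$ for every $N$. The fields $\phi,A,B,Q,P$ then have $R=\frac13,1,\frac23,\frac12,\frac56$.

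No chiral operator violates the unitarity bound. Exactly two saturate it, $\Tr\phi^2$ and $\Tr B$, and they form the free hypermultiplet. The operators $\Tr A^k$ with $1\le k\le N$ have dimensions $\frac32k$, which is the expected Coulomb branch spectrum. Using $c=\frac1{32}(9\Tr R^3-5\Tr R)$, we get
\begin{equation}
a=\frac{3N^2}{8}+\frac N4,\qquad c=\frac{3N^2}8+\frac{3N}8 ,
\end{equation}
in agreement with \eqref{AT}.

\subsection{$\rho=[7,1]$, $[5,1^3]$ and $[4,4]$}

For $j=3,5$, maximizing \eqref{anom} at large $N$ gives $\e=\frac{4}{3(j+2)}$, so that $j\e>\frac23$. The operator $\Tr\phi^2$ falls below the unitarity bound, but removing it does not change $\e$ at leading order. We show in section \ref{sec:current} that a fixed point with $j\e>\frac23$ violates unitarity even after this removal. A further $U(1)$ must emerge, as the curves predict.

Anomaly matching still determines the central charges, and the following computation holds for all four theories. Let $(J_+,J_-)=(2I_3,r)$ be the $\CN=2$ $R$-charges and $J_L$ the Cartan generator of $SU(2)_L$. By \eqref{dict}, the symmetry \eqref{R} is
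\begin{equation}
R=\Big(1-\frac\lambda2\Big)J_++\frac\lambda2J_-+2\delta J_L,\qquad \lambda=j\e,\qquad \delta=\frac{j+4}{2}\e-1 .
\end{equation}
The superconformal point $(\lambda,\delta)=(\frac23,0)$ lies on this line only for $j=2$. This is why $a$-maximization was sufficient for $H_2$.

The nonzero anomalies of an $\CN=2$ SCFT are $\Tr J_-=\Tr J_-^3=48(a-c)$, $\Tr J_+^2J_-=8(2a-c)$ and $\Tr J_-T^aT^b=-\frac k2\delta^{ab}$. They give
\begin{equation}
\Tr R=24\lambda(a-c),\qquad \Tr R^3=6\lambda^3(a-c)+3\lambda(2-\lambda)^2(2a-c)-3\lambda\delta^2k_L .
\end{equation}
Comparing with \eqref{anom} order by order in $\e$ gives four equations for three unknowns:
\begin{equation}
\begin{split}
24j(a-c)&=-6N,\\
12j(2a-c)-3jk_L&=6N,\\
-12j^2(2a-c)+3j(j+4)k_L&=12N^2(j+1)-6N(j+2),\\
6j^3(a-c)+3j^3(2a-c)-\tfrac34j(j+4)^2k_L&=-6N^2(j+1)(j+2)+6N(j+2).
\end{split}
\end{equation}
The first three give
\begin{equation}
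a-c=-\frac N{4j},\qquad 2a-c=\frac{N^2(j+1)+N}{4j},\qquad k_L=\frac{N^2(j+1)-N}{j},
\end{equation}
and the fourth then holds identically. These are the values \eqref{AT}. In particular we have obtained the central charge of $SU(2)_L$, which is not a symmetry of the Lagrangian.

\paragraph{Flavor central charges}
The $\CN=2$ algebra requires $\Tr RT^aT^b=-\frac14\lambda k_G\delta^{ab}$. The doublet $(Q,\widetilde Q)$ contributes $-\frac12N(j+1)\e\,\delta^{ab}$. So does the triplet $P_i$ of the $[5,1^3]$ theory. Hence $k_G=2N\Delta$.

In the $H_2$ theory, the $U(1)$ acting on $P,\widetilde P$ with charges $\pm1$ is generated by $T=\frac13{\rm diag}(1,1,-2)$. The enhancement to $SU(3)$ requires $\Tr RT^2=-\frac13\lambda k_G=-2N\e$. This is indeed the contribution of $P$ and $\widetilde P$.

\section{The superconformal index of the rank-$N$ $H_n$ theories}\label{sec:index}

Let $\G$ be the elliptic gamma function and $\kappa=(p;p)(q;q)$. A repeated sign denotes a product over both signs. The index of the gauge theory is
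\begin{equation}\label{index}
\begin{split}
\CI_N=\frac{\big[\kappa\,\G(s)\G(w)\G(v)\big]^N}{2^NN!}\oint&\prod_{i=1}^N\frac{dx_i}{2\pi ix_i}\,\frac{\G(sx_i^{\pm2})}{\G(x_i^{\pm2})}\prod_f\G\big((pq/s^{m_f})^{1/2}z_f\,x_i^\pm\big)\\
\times&\prod_{i<k}\frac{\G(sx_i^\pm x_k^\pm)\,\G(wx_i^\pm x_k^\pm)\,\G(vx_i^\pm x_k^\pm)}{\G(x_i^\pm x_k^\pm)} ,
\end{split}
\end{equation}
with $w=s^{j+1}$ and $v=pq/s^{j+2}$. The contours are unit circles when $|p|,|q|,|s|,|v|<1$. In the order of table \ref{tab}, the flavor fugacities $z_f$ are
\[
(1;1),\qquad (1;z^2,1,z^{-2}),\qquad (z,z^{-1}),\qquad (z,z^{-1};\zeta,\zeta^{-1}).
\]
Since the index is invariant along the flow, we obtain our main formula:
\begin{equation}\label{main}
\boxed{\ \CI^{\,H_n,\ {\rm rank}\ N}_{\CN=2}(p,q,t,y)=\CI_N\qquad\text{for}\qquad pq/t=s^j,\quad t^{1/2}y=s^2.\ }
\end{equation}
For $N=1$ it is the formula of \cite{MS,AMS} multiplied by the hypermultiplet $\G(u)\G(v)$.

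It is convenient to use single-letter indices. We write $g^{(n)}$ for $g$ with all fugacities raised to the $n$-th power, and $\PE[g]=\exp\sum_ng^{(n)}/n$. Set $D=(1-p)(1-q)$ and $\chi=\sum_i(x_i+x_i^{-1})$. Then $\CI_N$ is the integral of $\PE[\ell+N]/(2^NN!)$, where
\begin{equation}\label{letter}
\begin{gathered}
\ell=-\tfrac12F_-\chi^2-\tfrac12F_+\chi^{(2)}+f\chi,\\
F_\pm=\frac{(1-s)(1\pm w)(1\pm v)}{D},\qquad f=\frac{(pq/s)^{1/2}(1-s)}{D}\,\chi_{\bf 8}.
\end{gathered}
\end{equation}
Here $\chi_{\bf 8}=\sum_f[m_f]z_f$, with $[m]=s^{(1-m)/2}+\dots+s^{(m-1)/2}$. Thus $\CI_N$ is also the index of the rank-$N$ $D_4$ theory, with $(\tau,u)$ replaced by $(s,w)$ and with $SO(8)$ vector character $\chi_{\bf 8}$.

Triality invariance of the $D_4$ index has two consequences. It equates the $[4,4]$ and $[5,1^3]$ integrals. For $[3^2,1^2]$ it acts as $(z^2,\zeta^2)\to(z\zeta,z^3/\zeta)$, which is the Weyl reflection of $SU(3)$ that is not manifest.

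\subsection{Large $N$ and supergravity}

The Kaluza-Klein modes on an $H_n$ or $D_4$ background contribute $\PE[i_\Delta]$ to the index \cite{AFM,IM}. As shown in the appendix,
\begin{equation}\label{KK}
\begin{split}
i_\Delta(\tau,u,v;\chi_G)=\frac{1}{D(1-u)(1-v)}\Big\{&(1-\tau)\big[u+v-uv(1+\tau-p-q-\chi_G)\big]\\
&+\frac{\tau^\Delta}{1-\tau^\Delta}(1-\tau u)(1-\tau v)\Big(1-\frac p\tau\Big)\Big(1-\frac q\tau\Big)\Big\},
\end{split}
\end{equation}
where $\chi_G$ is the adjoint character. We also show there that
\begin{equation}\label{Iinf}
\CI_\infty=\PE\big[i_2(s,w,v;\chi_{\bf 28})\big],\qquad \chi_{\bf 28}=\tfrac12\big(\chi_{\bf 8}^2-\chi_{\bf 8}^{(2)}\big).
\end{equation}
Therefore \eqref{main} holds at large $N$ precisely if
\begin{equation}\label{match}
i_2(s,w,v;\chi_{\bf 28})=i_\Delta(w/s,s^2,v;\chi_G).
\end{equation}

Both sides have the denominator $D(1-s^2)(1-w)(1-v)$. With $e=p+q$ and $pq=swv$, the two numerators are
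\begin{equation}
\begin{split}
&(1-s^2)(1-s)\big[w+v-wv(1+s-e-\chi_{\bf 28})\big]+(1-sw)(1-sv)(s^2-se+swv),\\
&(1-w)\Big(1-\frac ws\Big)\big[s^2+v-s^2v\Big(1+\frac ws-e-\chi_G\Big)\big]+(1-sw)\Big(1-\frac{wv}s\Big)(w-se+s^3v).
\end{split}
\end{equation}
The terms containing $e$ agree, and so do the remaining terms of order $v^0$ and $v^2$. The terms linear in $v$ agree if and only if
\begin{equation}\label{key}
w(1-s)(1-s^2)\chi_{\bf 28}=s(1-w)(s-w)\chi_G+(1+s^2)(w-s^2)(w-s^{-1}).
\end{equation}
We check this using $(1-s)[m]=s^{(1-m)/2}-s^{(m+1)/2}$:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$j$ & $\chi_{\bf 28}$ & either side of \eqref{key}\\
\hline\hline
5 & $[3]+2[7]+[11]$ & $s(1+s^2)(1-s^4)(1-s^7)$\\
3 & $(1+[5])\chi_G+[3]+[7]$ & $(1-s^4)\big(s^2(1-s^3)\chi_G+s(1-s^5)\big)$\\
2 & $[3](\chi_G-1)+2+[5]$ & $(1-s^2)\big(s^2(1-s^3)\chi_G+s(1-s)(1+s^2)^2\big)$\\
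\hline
\end{tabular}
\end{center}
Here $\chi_G=0$ for $j=5$ and $\chi_G=z^2+1+z^{-2}$ for $j=3$. For $j=2$ it is the $SU(3)$ adjoint character $2+z^2+z^{-2}+(z+z^{-1})(\zeta+\zeta^{-1})$. This proves \eqref{match}. The large $N$ index thus agrees with supergravity to all orders.

\subsection{The extra supercurrent}\label{sec:current}

We use the following results of Evtikhiev \cite{Evt}. Consider the reduced index $D(\CI-1)$ of a unitary $\CN=1$ SCFT without free fields, in a sector of fixed flavor charges. A spin-$\frac12$ term $(p+q)(pq)^{R/2}$ cannot have a positive coefficient if $R<\frac43$. A positive coefficient at $R=\frac43$ implies an additional supercurrent.

Remove $\Tr\phi^2$ and $\Tr B$ by subtracting $(1-\tau)(u+v)/D$ from \eqref{KK}. We look for the term $(p+q)t=(p+q)s^2v$.
\begin{itemize}
\item The first line of \eqref{KK} contributes it with coefficient $+1$.
\item The spin-$\frac12$ part of the second line is $-(p+q)s/D$ times a series in $u,v,w,\tau u,\tau v$. This series does not contain $sv$, because $j\geq2$.
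\item Multi-particle states do not contribute. The only scalar monomial left that divides $s^2v$ is $s^2v$ itself, and the factor $D$ removes its derivatives.
\end{itemize}
The coefficient is therefore $+1$ at large $N$.

A word of letters with total fugacity $ps^2v$ carries at most eight fundamental indices: two for $p$, four for $s^2$ and two for $v$. Relations among $Sp(N)$ invariant tensors begin at $2N+2$ indices. Hence the coefficient is $+1$ for all $N\geq4$.

The $R$-charge of $t$ is $2-j\e$. For $H_2$, $a$-maximization gave $j\e=\frac23$, so the term has $R=\frac43$ and supersymmetry is enhanced. For $j\e>\frac23$ the term violates unitarity, as claimed in section \ref{sec:flow}.

\subsection{Higgsing at finite $N$}

Consider the $[4,4]$ and $[3^2,1^2]$ theories. For $kl\le N$ we give a vev to $Q\phi^{2k-1}B^{l-1}Q$. In this vacuum $A$ and the other quarks vanish. The matrices $\phi$ and $B$ commute, and they generate a $2kl$-dimensional symplectic subspace from $Q$. The gauge group is broken to $Sp(N-kl)$.

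Following \cite{GRR}, we set the fugacity of the operator to one, $z^2u^kv^l=1$. The broken gauge fugacities are then fixed by
\begin{equation}
\chi=\chi'+V,\qquad V=\frac{(sv)^{1/2}z\,\Pi_-}{(1-s)(1-v)},\qquad \Pi_\pm=(1\pm u^k)(1\pm v^l).
\end{equation}
The pair $Q,\widetilde Q$ contributes $f_Q=(sv)^{1/2}(1-w)(z+z^{-1})/D$ to $f$. Substituting into \eqref{letter}, this coefficient of $\chi'$ becomes
\begin{equation}
f_Q-F_-V=\frac{(sv)^{1/2}(1-w)}{D}\,(zu^k+zv^l).
\end{equation}
We have returned to the same gauge theory at rank $N-kl$, with $z$ replaced by $z'=zu^k$. Note that $z'^2=u^k/v^l$.

Next we collect the gauge singlets. Using $z^2+1=\frac12z^2(\Pi_++\Pi_-)$, we find
\begin{equation}
-\tfrac12F_-V^2-\tfrac12F_+V^{(2)}+f_QV=\frac{svz^2\,\Pi_+\Pi_-}{2D(1-v)}\Big(\frac{1-w}{1-s}-\frac{1+w}{1+s}\Big).
\end{equation}
The bracket equals $2s(1-\tau)/(1-u)$. After adding the contribution of $P,\widetilde P$, the singlets give $(1-\tau)T/D$, with
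\begin{equation}\label{T}
T=\frac{uv\,z^2\,\Pi_+\Pi_-}{(1-u)(1-v)}+(\zeta+\zeta^{-1})\frac{uv\,z\,\Pi_-}{(1-u)(1-v)} .
\end{equation}
The second term is present only for $H_2$. Up to the numerical normalization of the residue, which we do not track, the result is
\begin{equation}\label{res}
\CI_N(z)\ \longrightarrow\ \PE\Big[\frac{(1-\tau)T}{D}\Big]\,\CI_{N-kl}(z') .
\end{equation}
The term $1$ in $T$ is the pole itself.

In the $\CN=2$ theory, this vev dissolves $kl$ D3-branes into an instanton on the seven-brane. Its ADHM data have characters
\[
K=K^*=\frac{t^{1/2}z\,\Pi_-}{(1-u)(1-v)},\qquad \CW=z+z^{-1}\ \ (+\,\zeta\ \text{for }SU(3)).
\]
The tangent space to the moduli space has character $t^{1/2}(\CW+\CW^*)K-(1-u)(1-v)K^2$, which equals \eqref{T}. Hypermultiplets on this space contribute $(1-\tau)T/D$. The remaining branes see the fiber of the bundle at the origin,
\[
\CW-t^{-1/2}(1-u)(1-v)K=z'+z'^{-1}\ \ (+\,\zeta).
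\]
Both factors in \eqref{res} are therefore the ones required. The same pattern of residues is familiar from Zamolodchikov's recursion \cite{Zam}. Observe that $T$ is invariant under $(u,k)\leftrightarrow(v,l)$, although the Lagrangian treats $\phi^2$ and $B$ very differently.

\subsection{Wrapped D3-branes}

Imamura and Murayama \cite{IM} proposed that a D3-brane wrapped on $B=0$ corrects $\CI_N/\CI_\infty$ by
\begin{equation}\label{GG}
v^N\,\chi^{\widehat G}(u)\,\PE\big[d_\Delta(\tau,u)\big].
\end{equation}
Here $\chi^{\widehat G}$ is the character of the basic representation of the affine algebra, and it equals $1$ for $H_0$. Summing their fluctuation modes over the charges $0,\Delta,2\Delta,\dots$ gives
\begin{equation}
d_\Delta(\tau,u)=\frac1{1-u}\Big[v^{-1}+p+q-\tau+\frac{\tau^\Delta}{1-\tau^\Delta}(v^{-1}-\tau)\Big(1-\frac p\tau\Big)\Big(1-\frac q\tau\Big)\Big].
\end{equation}
They checked \eqref{GG} against the gauge theory for $D_4$. Since $\CI_N$ is a specialized $D_4$ index, \eqref{main} requires their $D_4$ formula to turn into their $H_n$ formula.

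Over the common denominator $(1-u)(1-w)$, the numerators of $d_\Delta(\tau,u)$ and $d_2(s,w)$ share the terms $v^{-1}+e(1-s/v)-uwv$. The remaining terms are $s^3-\tau$ and $sw-s$, respectively. So we must show that
\begin{equation}\label{aff}
\chi^{\widehat D_4}(w)=\chi^{\widehat G}(u)\,\PE\Big[\frac{(1+s^2)(s-s^j)}{(1-s^2)(1-s^{j+1})}\Big].
\end{equation}
The left side is $\frac12\sum_\pm\prod_{n\geq1}\prod_\xi(1\pm w^{n-1/2}\xi)$, where $\xi$ runs over the monomials of $\chi_{\bf 8}$. Using Jacobi's triple product in the last two cases, it equals
\begin{equation}
\begin{aligned}
&[7,1]: && (-s;s)(-s^3;s^3),\\
&[5,1^3],\,[4,4]: && \frac{1}{(s;s)}\sum_{n\in\mathbb Z}u^{n^2}z^{2n}=\chi^{\widehat A_1}(u)\,\frac{(u;u)}{(s;s)},\\
&[3^2,1^2]: && \frac{1}{(s;s)(s^3;s^3)}\sum_{n+n'\in2\mathbb Z}u^{(n^2+3n'^2)/4}z^n\zeta^{n'}=\chi^{\widehat A_2}(u)\,\frac{(u;u)^2}{(s;s)(s^3;s^3)} .
\end{aligned}
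\end{equation}
The factors multiplying $\chi^{\widehat G}$ are the plethystic exponentials of
\[
\frac{s}{1-s^2}+\frac{s^3}{1-s^6},\qquad \frac s{1-s^2},\qquad \frac{s}{1+s}+\frac{s^3}{1-s^3}.
\]
These are the values of the bracket in \eqref{aff} at $j=5,3,2$, which proves it. The affine character of $G$, which was an assumption for $H_n$ in \cite{IM}, follows here from that of $D_4$.

\subsection{Schur index}

The Schur index of an $\CN=2$ SCFT is obtained at $t=q$ and does not depend on $p$ \cite{GRRY}. We may therefore choose $p$ so that the relation in \eqref{main} holds for any given $y$. This yields
\begin{equation}
\CI^{\,H_n,\ {\rm rank}\ N}_{\rm Schur}(q,y,z,\zeta)=\CI_N\Big|_{s=(q^{1/2}y)^{1/2},\ \ p=s^j}
\end{equation}
for every $N$, with all flavor fugacities turned on. The integral converges on the unit circles for $|q|^{1/2}<|y|<|q|^{-1/2}$. At large $N$, \eqref{match} reduces it to
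\begin{equation}
\PE\Big[\frac{u+v+q(\chi_G-1)+q^2}{(1-q)(1-u)(1-v)}\Big],\qquad u=q^{1/2}y,\quad v=q^{1/2}/y .
\end{equation}
This is invariant under $y\to1/y$, as $SU(2)_L$ requires. At finite $N$, the same invariance is a prediction of the flow, which we have not proved directly from \eqref{index}.

\appendix
\section{The index at large $N$}

\paragraph{Gauge theory}
Let $\eta_n=1$ for even $n$ and $\eta_n=0$ for odd $n$. Under the Haar measure of $Sp(N)$, the traces $\chi^{(n)}$ become independent Gaussian variables as $N\to\infty$, with mean $-\eta_n$ and variance $n$ \cite{DS}. The rest of the integrand is
\[
\PE\Big[\tfrac12(1-F_-)\chi^2+\tfrac12(1-F_+)\chi^{(2)}+f\chi\Big].
\]
The Gaussian integrals give
\begin{equation}
\CI_\infty=\prod_{n\geq1}\big(F_-^{(n)}\big)^{-1/2}\exp\frac1{2n}\Bigg[\frac{\big(f^{(n)}-\eta_nF_+^{(n/2)}\big)^2}{F_-^{(n)}}-\eta_n\Bigg].
\end{equation}
This is the plethystic exponential of
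\begin{equation}
\begin{split}
&\frac12\Big(\frac s{1-s}+\frac w{1-w}+\frac v{1-v}-\frac p{1-p}-\frac q{1-q}\Big)+\frac14\Big(\frac{F_+^2}{F_-^{(2)}}-1\Big)\\
&\qquad+\frac{f^2}{2F_-}-\frac{F_+f^{(2)}}{2F_-^{(2)}} .
\end{split}
\end{equation}
The first line is the gravity contribution for $D_4$ in eq.~(25) of \cite{IM}, which is $i_2(s,w,v;0)$. The second line equals $wv(1-s)\chi_{\bf 28}/\big(D(1-w)(1-v)\big)$. This gives \eqref{Iinf}.

\paragraph{Supergravity}
The Kaluza-Klein spectrum is as follows \cite{AFM,IM}. The bulk gives the multiplets ${\cal B}_{R,r(0,0)}$ and ${\cal C}_{R,r(0,0)}$, with $SU(2)_L$ spin $R\in\frac12\mathbb Z_{\geq0}$ and $r\in\Delta\mathbb Z_{\geq0}$. At $r=0$ these mean $\hat{\cal B}_R$ with $R>0$ and $\hat{\cal C}_{R(0,0)}$. The multiplet ${\cal B}_{0,r}$ means ${\cal E}_r$. The seven-brane gives $\hat{\cal B}_{R+1}$, with $SU(2)_L$ spin $R$, in the adjoint of $G$.

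Set $e_r=\tau^r(1-p/\tau)(1-q/\tau)$. The indices of these multiplets \cite{GRRY}, multiplied by $D$, are
\begin{equation}
\begin{gathered}
\hat{\cal B}_R:\ t^R(1-\tau),\qquad \hat{\cal C}_{R}:\ t^{R+1}(1-\tau)(p+q-\tau),\\
{\cal E}_r:\ e_r,\qquad {\cal B}_{R,r}:\ t^R(1-\tau)e_r,\qquad {\cal C}_{R,r}:\ -t^{R+1}\tau(1-\tau)e_r .
\end{gathered}
\end{equation}
We sum over $R$ using $\sum_Rt^R\chi_R(y)=1/\big((1-u)(1-v)\big)$. The multiplets with $r=0$ give the first line of \eqref{KK}. Each $r>0$ gives $e_r(1-\tau u)(1-\tau v)/\big(D(1-u)(1-v)\big)$, and the sum over $r$ is the second line.

\end{document}
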